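\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,fullpage}

\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Vmin}{V_{\mathrm{min}}}

\title{Complete Reducibility and the $F_4$-Grading of $E_8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Litterick and Thomas classified the non-completely reducible semisimple subgroups of exceptional algebraic groups whose simple factors have rank at least $3$. We give a shorter proof, involving no machine calculation. The subgroups responsible for most of the difficulty are shown to correspond to certain tuples of vectors in the $7$-dimensional module for $G_2$. Their conjugacy classes become orbits and their centralisers become stabilisers. Three entries of the original tables are corrected.
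\end{abstract}

\maketitle

\section{Introduction and results}

Let $G$ be a simple algebraic group over an algebraically closed field $K$ of characteristic $p$. Following Serre, a closed subgroup $X$ is \emph{$G$-completely reducible} ($G$-cr) if every parabolic subgroup containing $X$ has a Levi factor containing $X$. When $p=0$ all reductive subgroups have this property, and their classification goes back to Dynkin. In small positive characteristic there are further reductive subgroups, and these must be found by other means.

Suppose that $G$ has exceptional type. Liebeck and Seitz \cite{LS96} showed that connected reductive subgroups are $G$-cr when $p>7$. For $p=2$, Liebeck, Saxl and Testerman \cite{LST} found infinitely many classes of non-$G$-cr subgroups $D_4$ in $E_7$. Stewart treated $F_4$ \cite{SteF4} and determined which simple types can occur in general \cite{Ste}. Litterick and Thomas settled good characteristic \cite{LT18}, and then proved the following theorem \cite{LT}, which we state with the corrections of Remark~\ref{rem:corr}.

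\begin{maintheorem}\label{main}
Let $G$ be a simple algebraic group of exceptional type in characteristic $p>0$, and let $X$ be a non-$G$-cr semisimple subgroup whose simple factors all have rank at least $3$. Then $p\in\{2,3\}$ and $X$ is conjugate to exactly one of the subgroups in Tables~\ref{tab:small} and~\ref{tab:E8}. All of these subgroups are non-$G$-cr. Their connected centralisers are given in the tables, and their actions on $L(G)$ and on a minimal module are given in Section~\ref{sec:actions}.
\end{maintheorem}

Like \cite{LS96,SteF4,LT}, we begin with a minimal parabolic overgroup $P=QL$ of $X$ and the image $X_0$ of $X$ in $L$. The argument of \cite{LT} continues by estimating $H^1(X_0,Q)$ in each standard parabolic subgroup of each $G$, and fusing the resulting classes with explicit Weyl group elements. Existence, non-conjugacy and centralisers are then established separately, partly by computer.

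We work in $E_8$ and deduce the other cases at the end. There is an easy case, in which $P$ is maximal. In the hard case $p=2$ and $X_0$ is a subsystem subgroup of $F_4$. Here we use no cohomology. We fix a maximal torus of $X$ and ask where its simple root subgroups can lie. Each is described by one or two vectors in an $8$-dimensional quadratic space, and by a theorem of Steinberg the only condition on these vectors is that they be orthogonal. What remains is to list the orbits of $G_2$ on pairs of orthogonal singular vectors. This gives existence, conjugacy and centralisers together.

The $F_4$-grading of $E_8$ is classical \cite{Tits,BZ}, as is the geometry of $G_2$ that we use \cite{Asch}. Some of our subgroups were written down in terms of root elements in \cite{LST,LT}. We quote no result of \cite{LT}. Apart from general theory, we rely on two inputs that are also used there: the known lists of irreducible subgroups, and one example of Thomas of type $B_4$.

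\begin{remark}\label{rem:corr}
Our tables differ from those in the April 2023 version of \cite{LT} in three places, all with $G=E_8$ and $p=2$. We have not compared them with later versions.
\begin{enumerate}
\item The subgroups $A_3<D_8$ via $T(101)$ form two $G$-classes, not one.
\item The subgroup $B_3<D_8$ via $T(100)\perp T(100)$ has centraliser $U_4$, not $U_5$.
\item One subgroup $D_4<D_8$ via $1000\perp1000$ has centraliser $U_3$, not $U_4$.
\end{enumerate}
The last two can be checked against the modules in \cite{LT}. These subgroups have fixed spaces of dimension $6$ and $5$ on $L(G)$. Both lie in $D_4D_4$, whose Lie algebra has a $2$-dimensional toral centre. So a unipotent centraliser has dimension at most $4$ and $3$, respectively.
\end{remark}

\begin{remark}
We give each action as an explicit module, determined up to isomorphism. In \cite{LT} the actions are recorded as socle series, and the separable subgroups are marked. We do not recompute those series or marks.
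\end{remark}

\subsection*{Layout of the paper}
Sections~\ref{sec:not} and~\ref{sec:prelim} fix notation and find the possible groups $X_0$. Sections~\ref{sec:graded} and~\ref{sec:max} deal with $E_8$, and Section~\ref{sec:small} with the smaller groups. Section~\ref{sec:actions} describes the actions and Section~\ref{sec:tables} contains the tables.

\section{Notation}\label{sec:not}

\subsection{Groups and modules}
We take $G$ simply connected. Subgroups are closed and reduced, unless called subgroup schemes. A dominant weight $\lambda=a_1\ldots a_l$, in the Bourbaki labelling, also denotes the irreducible module of that high weight. We write $W(\lambda)$, $H^0(\lambda)$ and $T(\lambda)$ for the Weyl, dual Weyl and tilting modules, and $[r]$ for a Frobenius twist. A power of a module is a direct sum of copies. The minimal modules $\Vmin$ of $F_4,E_6,E_7$ are $V_{26},V_{27},V_{56}$.

The natural module of a classical group $M$ is $V$, and in type $D_n$ the half-spin modules are $\Sigma,\Sigma'$. The phrase ``$X<M$ via $Y$'' means $V\downarrow X=Y$. A bar or tilde marks a subgroup generated by long or short root subgroups. In $E_8$, the subgroup $A_7$ is the derived group of a Levi subgroup, and $A_7'$ is the one lying in $E_7$. Finally, $U_i$ is a connected unipotent group and $T_i$ a torus, of dimension $i$.

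\subsection{Parabolic subgroups}
The unipotent radical of $P=QL$ has a central filtration $Q=Q(1)>Q(2)>\cdots$. Each \emph{level} $V_i=Q(i)/Q(i+1)$ is an $L$-module, and its weight spaces for $Z(L)^\circ$ are the \emph{shape modules} \cite{ABS}. In $E_8$ a shape module is trivial or minuscule for $L'$. For a factor of type $A_n$ only the modules $\Lambda^kV$ with $k\le3$ and their duals occur.

\section{Preliminary results}\label{sec:prelim}

\subsection{Quoted results}
\begin{enumerate}
\item[(Q1)] A subgroup of a Levi subgroup $L$ is $G$-cr if and only if it is $L$-cr, and the connected centraliser of a $G$-cr subgroup is reductive \cite[\S3]{BMR}. An irreducible connected subgroup of a semisimple group has finite centraliser \cite[Lemma 2.1]{LTe}.
\item[(Q2)] Suppose a simple group has a non-trivial normal unipotent subgroup scheme $N$. Then $p=2$, the group is $\SO_{2n+1}$, and $N\cong\alpha_2^{2n}$. The quotient is $\Sp_{2n}$, with natural module $L(N)$. See \cite{Vas} or \cite[Lemma 2.2]{PY}.
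\item[(Q3)] Let $S$ be a torus in an algebraic group and $\Delta$ a linearly independent set of characters of $S$. For $\alpha\in\Delta$ let $G_\alpha$ be a connected reductive subgroup with maximal torus $S$, roots $\pm\alpha$ and root subgroups $U_{\pm\alpha}$. If $U_\alpha$ commutes with $U_{-\beta}$ for all distinct $\alpha,\beta\in\Delta$, then the $G_\alpha$ generate a reductive group with maximal torus $S$ and base $\Delta$. See \cite[Theorem 5.4]{St} or \cite[Theorem C.2.29]{CGP}.
\item[(Q4)] We have $\Ext^i(W(\lambda),H^0(\mu))=0$ for $i>0$. Hence $H^1$ vanishes on dual Weyl modules and on tilting modules, and the latter are closed under tensor products and summands. Also $H^1(X,\lambda)=\Hom_X(\operatorname{rad}W(\lambda),K)$. In type $B_3$, Frobenius twists do not change $H^1$. See \cite[II.2, II.4, II.12, II.E]{Jan}.
\end{enumerate}
Dimensions of small irreducible modules are taken from \cite{Lub}.

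\subsection{Cohomology and complements}
Let $X$ be semisimple and let $P=QL$ be minimal among the parabolic subgroups containing it. Let $\pi\colon X\to L$ be the projection, so that $X_0=\pi(X)$ is $L$-irreducible. We let $X$ act on $Q$ through $\pi$. Then $x\mapsto x\pi(x)^{-1}$ is a cocycle. By (Q1), $X$ is $G$-cr exactly when this is a coboundary, that is, when $X$ is $Q$-conjugate to $X_0$.

The kernel of $\pi$ is an infinitesimal unipotent group scheme. If it is non-trivial then its Lie algebra contains a root vector, so (Q2) applies to a simple factor of $X$.

\begin{lemma}\label{lem:van}
Let $X$ be semisimple and $Y$ an $X$-module.
\begin{enumerate}
\item If no weight of $Y$ is a positive multiple of a root, then $H^1(X,Y)=0$.
\item Let $Y$ be non-trivial, irreducible, self-dual and tilting. If $p=2$ and $Y$ is orthogonal, then $H^0(X,\Lambda^2Y)\cong H^1(X,\Lambda^2Y)\cong K$. Otherwise $H^1(X,\Lambda^2Y)=0$.
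\end{enumerate}
\end{lemma}

\begin{proof}
(1) In an extension of $K$ by $Y$, a vector of weight zero is fixed by every root subgroup.

(2) For odd $p$, the module $\Lambda^2Y$ is a summand of the tilting module $Y\otimes Y$. For $p=2$ use $0\to\Lambda^2Y\to Y\otimes Y\to S^2Y\to0$. The invariant line of $Y\otimes Y$ lies in $\Lambda^2Y$, so $H^1(X,\Lambda^2Y)\cong(S^2Y)^X$. This is the space of invariant quadratic forms, which has dimension at most $1$.
\end{proof}

\begin{lemma}\label{lem:descent}
Let $M\ge L$ be a connected reductive subgroup whose Lie algebra contains each shape module of $Q$ or meets it trivially. If $H^1(X,Y)=0$ for every shape module $Y$ outside $L(M)$, then $X$ is $Q$-conjugate into $(Q\cap M)X_0$.
\end{lemma}

\begin{proof}
Suppose the cocycle has values in $(Q\cap M)Q(i)$. The quotient of this group by $(Q\cap M)Q(i+1)$ is a sum of shape modules outside $L(M)$. So after conjugation the values lie in $(Q\cap M)Q(i+1)$. Now use induction.
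\end{proof}

The next lemma also appears in \cite{LT}. We include a short proof.

\begin{lemma}\label{lem:max}
If $X$ is non-$G$-cr and $P$ is a maximal parabolic subgroup, then $P$ is the only proper parabolic subgroup containing $X$, and $C_G(X)^\circ=(Q^X)^\circ$.
\end{lemma}

\begin{proof}
Let $X\le P_1<G$ with $P_1$ parabolic. The parabolic subgroup $(P\cap P_1)Q$ contains $X$, so it equals $P$. Hence $P_1$ contains a Levi factor of $P$, and is $P$ or opposite to $P$. The second possibility would put $X$ in that Levi factor.

It follows that $C_G(X)\le P$, and $C_G(X)^\circ\le QZ(L)^\circ$ by (Q1). A non-trivial torus of $C_G(X)$ would be $Q$-conjugate to $Z(L)^\circ$, again putting $X$ in a Levi factor.
\end{proof}

\subsection{Lie types of non-$G$-cr subgroups}
Let $G=E_8$, and let all simple factors of $X$ have rank at least $3$. Then so do those of $L'$, since $X_0$ projects non-trivially to each. Either $X_0=L'$, or $X_0$ appears in Table~\ref{tab:irr}. For classical factors this is \cite{LT19}, and it also follows directly from \cite[Lemma 2.2]{LTe} and \cite{Lub}. For $E_6$ and $E_7$ see \cite{Th15,Th20}. A \emph{twisted} diagonal subgroup involves a non-trivial Frobenius twist on one factor.

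\begin{table}[ht]
\caption{Proper irreducible subgroups with all factors of rank at least $3$}\label{tab:irr}
\begin{tabular}{c|l}
$L'$ & $X_0$\\\hline
$A_5$ & $C_3$, $D_3$\\
$A_6$ & $B_3$ $(p\ne2)$\\
$A_7$ & $C_4$, $D_4$, $B_3$ via $001$\\
$A_3A_3$ & diagonal $A_3$\\
$D_n$ & $B_{n-1}$ (three classes if $n=4$)\\
$D_6$ & also $D_3D_3$ and its twisted diagonal subgroups\\
$D_7$ & also $D_4D_3$, $B_3D_3<D_4D_3$, $B_3B_3$ and its twisted diagonal subgroups,\\
 & $C_3$ via $010$ (via $010\perp0$ if $p=3$), $A_3$ via $101$ $(p=2)$\\
$E_6$ & $F_4$, $C_4$ (in $F_4$ if $p=2$), $\tilde D_4<F_4$ $(p=2)$\\
$E_7$ & $A_7$, $D_4<A_7$ $(p\ne2)$
\end{tabular}
\end{table}

\begin{proposition}\label{prop:red}
If $X$ is non-$G$-cr then one of the following holds.
\begin{enumerate}
\item[(a)] $p=2$, and $X_0$ is conjugate to the subsystem subgroup $\tilde D_3$, $C_3$, $C_4$ or $\tilde D_4$ of $F_4$. The type of $X$ is respectively $A_3$, $B_3$, $C_4$ or $D_4$, and $\pi$ is an isomorphism except in type $B_3$.
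\item[(b)] $\pi$ is an isomorphism and one of the following holds: $p=2$, $L'=A_7$ and $X_0$ is $D_4$ or $B_3$; $p=2$, $L'=D_7$ and $X_0$ is $A_3$, $B_3B_3$ or a twisted diagonal $B_3$; $p=3$, $L'=D_7$ and $X_0=C_3$.
\item[(c)] $p=2$, $L'=A_7$, $X_0=\Sp_8$ and $X=\SO_9$.
\end{enumerate}
In \textup{(b)}, both $H^0$ and $H^1$ vanish on the odd levels, and $H^1(X_0,V_2)\cong K$. The space $V_2^{X_0}$ is zero for $A_3$ and $1$-dimensional otherwise.
\end{proposition}

\begin{proof}
Suppose $\pi$ is not an isomorphism. By (Q2), $p=2$ and $X_0$ is one of the four groups of type $C_n$ in the table, with its natural module a composition factor of $L(Q)$. For $C_4<E_6$ the factors are $0100$ and $0$. For $C_3<D_7$ they are $010$ and $110$, of dimensions $14$ and $64$. This leaves $C_3<A_5$, which is the subgroup $C_3$ of $F_4$, and $C_4<A_7$.

Now let $\pi$ be an isomorphism. By Lemma~\ref{lem:descent} with $M=L$, some shape module has non-zero $H^1$.

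\emph{Tilting cases.} Suppose $X_0$ is $L'$, $B_{n-1}<D_n$, $D_3D_3$, $D_4D_3$, $B_3D_3$, $F_4$ or $A_7$. Each shape module restricts to a sum of tensor products of trivial modules, minuscule modules and the tilting modules $V\downarrow B_{n-1}$ and $V_{27}\downarrow F_4$. So it is tilting. For odd $p$ the same conclusion holds in three more cases. For $B_3<A_6$, each $\Lambda^kV$ is a summand of $001\otimes001$. For $C_4<E_6$ and $D_4<E_7$, the shape modules are sums of summands of $1000\otimes1000$. The remaining subgroups of $E_6$ are in (a).

\emph{$L'=A_5$ or $A_7$.} The weights of $V$ and $\Lambda^3V$ lie outside the root lattice of $X_0$. By Lemma~\ref{lem:van}(2), the module $\Lambda^2V$ contributes only when $p=2$ and $X_0$ is $D_3$, $D_4$ or $B_3$. The first is in (a), and the other two satisfy all the claims in (b).

\emph{$L'=D_6$ or $D_7$.} We use the usual orthonormal coordinates, in which each root of $X_0$ has a zero coordinate. For $B_3B_3$ and the twisted diagonal subgroups, every coordinate of a half-spin weight is $\pm\frac12$ or $(\pm1\pm p^r)/2$, so is non-zero. For $C_3$ and $A_3$ the half-spin weights are congruent to $(2,1,0)$, which is outside the root lattice. So $H^0$ and $H^1$ vanish on half-spin modules, and only $V$ matters.

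For a twisted diagonal $D_3$, Lemma~\ref{lem:van}(1) applies to $V$. For $B_3B_3$ and its twisted diagonal subgroups, $V$ has a submodule $W(100)$ whose quotient is a twist of $H^0(100)$. By (Q4), $H^i(X_0,V)\cong H^i(B_3,W(100))$ for $i=0,1$. This is $K$ if $p=2$ and zero otherwise. For $C_3$, the module $W(010)$ is irreducible unless $p=3$, when its radical is $K$. For $A_3$ with $p=2$, the radical of $W(101)$ is $K$. This gives the rest of (b).

\emph{$L'=A_3A_3$.} One factor is untwisted and the other has a twist $r\ge0$. If $r=0$ the shape modules are tilting, so let $r>0$. In $D_3$-coordinates the minuscule weights are $\pm e_i$ and $(\pm\frac12,\pm\frac12,\pm\frac12)$. A multiple of a root has one zero coordinate and two of equal absolute value. So Lemma~\ref{lem:van}(1) leaves only $p^r=2$ and the shape modules $010\otimes200$ and $010\otimes002$.

Choose a Levi subgroup $M\ge L$ of type $D_7$ in which the untwisted factor is $D_3$. This is possible because $N_G(L)$ swaps the factors. The two modules above do not occur in the natural or half-spin modules of $M$, so by Lemma~\ref{lem:descent} we may assume $X\le(Q\cap M)X_0$. Then $X$ fixes a totally singular $4$-space $F<V$, where we may take $F\cong200$, and $F^\perp/F\cong010$.

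Suppose $F^\perp$ is non-split, so that $F^\perp\cong H^0(200)$. Since $002=W(002)/010$ and $\Hom(010,H^0(200))=0$, we get $\Ext^1(002,H^0(200))=0$ from (Q4). Thus $V=F^\perp\oplus002$, and $V/F$ splits. But $V/F$ is dual to $F^\perp$, a contradiction. So $F^\perp$ splits, and we may assume the cocycle has values in $\Lambda^2F=020$. By Lemma~\ref{lem:van}(1) it is a coboundary, so this case does not occur.
\end{proof}

\section{Types $A_3$, $B_3$, $C_4$ and $D_4$: $L'$ of type $A_5$ or $E_6$}\label{sec:graded}

In this section $G=E_8$ and $p=2$, and we treat case (a).

\subsection{Roots and standard subgroups}
Let $S$ be a maximal torus of $F_4<E_6<G$. The short roots of $F_4$ are $\pm\e_i\pm\e_j$, and the long roots are $\pm2\e_i$ and $\pm\e_1\pm\e_2\pm\e_3\pm\e_4$, with the $\e_i$ orthonormal. We have $C_G(S)=S\times H$, where $H=\Spin_8$ has roots $\pm\delta_i\pm\delta_j$. (Direct products refer to groups of $K$-points.) The other roots of $G$ are:
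\begin{itemize}
\item the pairs $(\gamma,0)$ with $\gamma$ long;
\item the pairs $(\beta,\nu)$ with $\beta$ short and $\nu$ a weight of an $8$-dimensional $H$-module $V_\beta$.
\end{itemize}
The inner product is $\frac12(\gamma,\gamma')+(\nu,\nu')$. The root subgroups over a short root $\beta$ form a vector group $x_\beta(V_\beta)$. Each $V_\beta$ has an invariant quadratic form $q$, with polar form $\langle\,,\rangle$. We identify $V_\beta$ with $V_{-\beta}$, and with $V_{\beta'}$ whenever $\beta'\perp\beta$. In the latter case Chevalley's formula gives
\begin{equation}\label{eq:comm}
[x_\beta(s),x_{\beta'}(s')]=x_{\beta+\beta'}(\langle s,s'\rangle).
\end{equation}
Call $s$ a \emph{unit vector} if $q(s)=1$. As $p=2$, each non-singular line contains exactly one. Put
\[\beta_0=-\e_1-\e_2,\quad\beta_1=\e_1-\e_2,\quad\beta_2=\e_2-\e_3,\quad\beta_3=\e_3-\e_4,\quad\beta_4=\e_3+\e_4.\]
The roots $\beta_i$ with $i\ne2$ are mutually orthogonal, so they share one module $\OO$. It has a basis $v_{\pm1},\dots,v_{\pm4}$ of weights $\pm\delta_i$, with $q(\sum c_iv_i)=\sum_{i>0}c_ic_{-i}$. The module $V_{\beta_2}$ is a half-spin module, and we may assume that $\mu=\frac12(\delta_1+\dots+\delta_4)$ is one of its weights.

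Let $S'=(\ker\e_4)^\circ$, a maximal torus of $C_3$. Then $C_G(S')=S'\times J\times H$, where $J=\SL_2$ has roots $\pm2\e_4$. Call a semisimple subgroup \emph{standard} if it has one of the following maximal tori and bases, with coroots as in the given type.
\[\begin{array}{c|cccc}
\text{type}&A_3&B_3&C_4&D_4\\\hline
\text{torus}&S'&S'&S&S\\
\text{base}&\beta_0,\beta_1,\beta_2&\beta_1,\beta_2,\e_3&\beta_1,\beta_2,\beta_3,2\e_4&\beta_1,\beta_2,\beta_3,\beta_4
\end{array}\]
Maximal tori of $QX_0$ are conjugate, so every $X$ in case (a) is conjugate to a standard subgroup.

\subsection{Parametrising standard subgroups}
We first describe the rank one subgroups that can occur.

\begin{lemma}\label{lem:sl2}
Let $E\oplus\OO\oplus E'$ be a non-degenerate quadratic space, with $E,E'$ totally singular and $\OO=(E+E')^\perp$. Consider the homomorphisms from $\SL_2$ to its orthogonal group for which the diagonal torus has weights $-2,0,2$ on the three summands. These correspond bijectively to pairs $(u,b)$, where
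\begin{itemize}
\item $u\colon E\to\OO$ is linear with totally isotropic image;
\item $b$ is a non-degenerate symmetric bilinear form on $E$ with $b(e,e)=q(ue)$.
\end{itemize}
Here the positive root element $x_+(t)$ sends $e\in E$ to $e+t\,ue+t^2ce$, where $ce\in E'$ and $b(e,f)=\langle e,cf\rangle$. The map $E'\to\OO$ defined in the same way by $x_-(t)$ has the same image as $u$.
\end{lemma}

\begin{proof}
Given a homomorphism, the weights force the formula for $x_+(t)$. The Weyl involution agrees with $c$ on the lowest weight space $E$, so $b$ is symmetric and non-degenerate. Expanding $q(x_+(t)e)=0$ gives $q(ue)=b(e,e)$, and polarising gives $\langle ue,uf\rangle=0$. The isometry $x_+(t)$ lies in the unipotent radical of the stabiliser of $E'$, so is determined by its effect on $E$. A homomorphism from $\SL_2$ is determined by its restriction to a Borel subgroup. Hence $(u,b)$ determines the homomorphism.

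Conversely, given $(u,b)$, identify $E'$ with $E$ by $c$. Let $u^\dagger\colon\OO\to E$ be the adjoint of $u$, so that $u^\dagger u=0$. Put
\[x_+(t)=\begin{pmatrix}1&0&0\\tu&1&0\\t^2&tu^\dagger&1\end{pmatrix},\quad
x_-(t)=\begin{pmatrix}1&tu^\dagger&t^2\\0&1&tu\\0&0&1\end{pmatrix},\quad
w=\begin{pmatrix}0&0&1\\0&1+uu^\dagger&0\\1&0&0\end{pmatrix}.\]
The $x_\pm$ are additive one-parameter groups of isometries. Multiplying out gives $w^2=1$, $wx_+(t)w=x_-(t)$ and $x_+(1)x_-(1)x_+(1)=w$. Together with their conjugates under the torus, these are defining relations for $\SL_2$.
\end{proof}

From now on $E$ is the natural $2$-dimensional module for $J$.

\begin{proposition}\label{prop:param}
The standard subgroups of a given type correspond bijectively to the following data:
\begin{itemize}
\item a unit vector $s_i\in V_{\beta_i}$ for each $\beta_i$ in the base;
\item in type $B_3$, also a non-zero linear map $u\colon E\to\OO$.
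\end{itemize}
The only condition is that the $s_i$ with $i\ne2$, together with $u(E)$, span a totally isotropic subspace of $\OO$. The root subgroups for $\pm\beta_i$ are $x_{\pm\beta_i}(Ks_i)$. The correspondence is equivariant for $H$ in rank $4$, and for $J\times H$ in rank $3$, and $C_G(X)$ is the stabiliser of the data in this group.
\end{proposition}

\begin{proof}
Let $\alpha$ be in the base of a standard subgroup $X$. Its root subgroup $U_\alpha$ lies in the product of those root subgroups of $G$ whose roots restrict to positive multiples of $\alpha$. For $\alpha=2\e_4$ there is thus no choice.

For $\alpha=\beta_i$, the group $\langle U_{\pm\alpha}\rangle$ lies in $\langle H,x_{\pm\alpha}(V_\alpha)\rangle=\Spin_{10}$. The coroot has weights $-2,0,2$ on the natural module, with multiplicities $1,8,1$. Homomorphisms from $\SL_2$ lift uniquely to the spin group, so Lemma~\ref{lem:sl2} applies. The possible subgroups are exactly the groups $\langle x_{\pm\alpha}(Ks)\rangle$ with $s$ a unit vector.

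For $\alpha=\e_3$, the group $\langle U_{\pm\alpha}\rangle$ lies in $\langle H,x_{\pm\beta_3}(\OO),x_{\pm\beta_4}(\OO)\rangle=\Spin_{12}$. Its natural module is $E\oplus\OO\oplus E'$, where $E$ has a basis $e_3,e_4$ of weights $-\beta_3,-\beta_4$. Two pairs in Lemma~\ref{lem:sl2} give the same subgroup exactly when they differ by a rescaling $(u,b)\mapsto(\tau u,\tau^2b)$. There is a unique rescaling with $\det b=1$. Then $b$ is determined by $u$, and exists for every $u$ with totally isotropic image, since
\[b(e_i,e_i)=q(ue_i),\qquad b(e_3,e_4)^2=1+q(ue_3)q(ue_4).\]
The elements of $U_\alpha$ have the form $x_{\beta_3}(t\,ue_3)\,x_{\beta_4}(t\,ue_4)\,x_{2\e_3}(\kappa t^2)$ for a constant $\kappa$. So the root is $\e_3$, rather than $2\e_3$, exactly when $u\ne0$.

By (Q3), a choice of these rank one subgroups comes from a standard subgroup if and only if $[U_\alpha,U_{-\beta}]=1$ for all distinct $\alpha,\beta$ in the base. This commutator involves only weights $i\alpha-j\beta$ with $i,j\ge1$. All weights of $S$ or $S'$ on $L(G)$ have squared length at most $4$. So there is nothing to check unless $\{\alpha,\beta\}$ is $\{\beta_i,\beta_j\}$ with $i,j\ne2$, or is $\{\beta_1,\e_3\}$. By \eqref{eq:comm} the conditions are then $\langle s_i,s_j\rangle=0$ and $\langle s_1,u(E)\rangle=0$.

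Equivariance is clear, and an element of $H$ or $J\times H$ fixing the data centralises each simple root subgroup and its opposite. Conversely, write an element of $C_G(X)$ as $th$, with $t$ in the torus of $X$ and $h$ in $H$ or $J\times H$. Then $h$ normalises $X$, so fixes the data and centralises $X$. Hence $t\in Z(X)=1$.
\end{proof}

\subsection{Conjugacy classes and centralisers}
The group $H$ is transitive on pairs $(s_1,s_2)$ of unit vectors, with stabiliser $G_2$. This is the factorisation of $D_4$ as a product of two subgroups $B_3$; see \cite{LSS} and \cite[Chapter 3]{SV}. So we may take $s_1=\one:=v_4+v_{-4}$, and $s_2$ the sum of the basis vectors of weights $\pm\mu$. A maximal torus of $G_2$ is then given by $\delta_4=\delta_1+\delta_2+\delta_3=0$, and the short roots of $G_2$ are $\pm\delta_1,\pm\delta_2,\pm\delta_3$.

The remaining data lie in the $7$-dimensional module $\one^\perp$. Each vector there is uniquely $a\one+y$ with $y$ singular, and this decomposition is linear on totally isotropic subspaces.

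\begin{lemma}\label{lem:G2}
\begin{enumerate}
\item $G_2$ is transitive on the non-zero singular vectors of $\one^\perp$, with stabiliser $U_5\bar A_1$.
\item $G_2$ has two orbits on ordered bases of totally singular planes in $\one^\perp$. They are represented by $(v_1,v_{-2})$ and $(v_1,v_2)$, with stabilisers $U_5$ and $U_3$. We call these planes \emph{special} and \emph{generic}.
\item The stabilisers of these two planes are $U_5\GL_2$ and $U_3\GL_2$, with $\GL_2$ acting naturally. The first is parabolic. The roots of $\GL_2$ are short in the first case and long in the second.
\end{enumerate}
\end{lemma}

\begin{proof}
The stabiliser of $Kv_1$ is a parabolic subgroup of codimension $5$. So $G_2$ is transitive on the $5$-dimensional quadric of singular lines, and (1) follows. By the Bruhat decomposition, any two singular lines are simultaneously conjugate to weight lines. If they are distinct and orthogonal, their weights make an angle of $60^\circ$ or $120^\circ$. These two weights form a basis of the character lattice, so the torus is simply transitive on pairs of vectors spanning the two lines.

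The stabiliser of such a pair is therefore generated by the root subgroups whose roots make a non-obtuse angle with both weights. There are five of these in the first case and three in the second. Finally, the torus and the root subgroups for $\pm$ the difference of the two weights induce $\GL_2$ on the plane.
\end{proof}

If two standard subgroups are $G$-conjugate, the conjugating element can be chosen to normalise the torus and permute the base. So the $G$-classes are the orbits of $G_2$ or $J\times G_2$ on the remaining data, up to symmetries of the Dynkin diagram.

\subsubsection*{Types $A_3$ and $C_4$}
The remaining datum is $s_0=\one+y$ or $s_3=\one+y$. There is one class with $y\ne0$. Its centraliser is $U_5\bar A_1^2$ for $A_3$ and $U_5\bar A_1$ for $C_4$.

\subsubsection*{Type $D_4$}
Write $X(y,z)$ for the subgroup with $s_3=\one+y$ and $s_4=\one+z$. If $y,z$ span a plane, there are two classes, $X(v_1,v_{-2})$ and $X(v_1,v_2)$, with centralisers $U_5$ and $U_3$. If they span a line, the orbits are represented by the groups $X(av_1,bv_1)$ with $[a:b]\in\mathbb P^1(K)$, and the centraliser is $U_5\bar A_1$.

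The diagram symmetries are induced by reflections in the long roots $\beta_i-\beta_j$, for $i,j\in\{1,3,4\}$. These have representatives centralising $H$, which simply permute $s_1,s_3,s_4$. Since $[a:b]=[s_1+s_3:s_1+s_4]$, the permutations act on $\mathbb P^1(K)$ as $\GL_2(\mathbb F_2)$. So the classes of this kind are indexed by $\mathbb P^1(K)/\GL_2(\mathbb F_2)$.

\subsubsection*{Type $B_3$}
Write $u(e)=\ell(e)\one+\bar u(e)$, where $\ell\in E^*$ and $\bar u$ has totally singular image. The group $J$ is transitive on $E^*\setminus\{0\}$. The stabiliser of $\ell\neq0$ is a group $U_1$, simply transitive on the lines other than $K\ell$.

If $\bar u$ has rank $1$, we may take $\bar u(e)=m(e)v_1$ with $m\in E^*$, and $G_2$ rescales $m$ freely. If $\bar u$ has rank $2$, then $G_2$ is transitive on the maps $\bar u$ with a given kind of image. The stabiliser of $\bar u$ in $J\times G_2$ is then $U_5$ or $U_3$ extended by a diagonal copy of $J$. So there are eight classes. The last column is established below.
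\[\begin{array}{l|l|l|l}
\bar u&\ell&C_G(X)&\text{embedding}\\\hline
0&\ne0&U_1G_2&\tilde D_4\\
\text{rank }1&0&U_6\bar A_1T_1&A_6\text{ via }W(100)\\
\text{rank }1&\in K^*m&U_6\bar A_1&A_7'\text{ via }T(100)\\
\text{rank }1&\notin Km&U_5\bar A_1&A_7'\text{ via }001\\
\text{special}&0&U_5A_1&A_7\text{ via }T(100)\\
\text{special}&\ne0&U_6&X(v_1,v_{-2})\\
\text{generic}&0&U_3A_1&\text{diagonal in }B_3B_3<D_7\\
\text{generic}&\ne0&U_4&D_8\text{ via }T(100)\perp T(100)
\end{array}\]

Every subgroup just listed has a non-reductive centraliser, so is non-$G$-cr by (Q1). The $G$-cr subgroups $\tilde D_3$, $C_4$ and $\tilde D_4$ of $F_4$ are standard. They must therefore be the classes we omitted, namely $y=0$ and $y=z=0$.

\subsection{Embeddings}\label{sec:emb}
Take $s_0$ or $s_3$ to be $v_1+v_{-1}$, and $s_4=v_2+v_{-2}$. Each $x_{\beta_i}(ts_i)$ is then a product of two root elements of $G$, for the roots
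\[(\beta_1,\pm\delta_4),\qquad(\beta_2,\mp\mu),\qquad(\beta_0\text{ or }\beta_3,\pm\delta_1),\qquad(\beta_4,\pm\delta_2).\]
The upper signs and the lower signs give bases of two orthogonal subsystems.

In type $A_3$, this makes $X$ diagonal in a subsystem subgroup $A_3A_3$. The latter is orthogonal to the roots $(2\e_4,0)$ and $(0,\delta_2-\delta_3)$, so is $D_3D_3<D_6$. Thus $X<D_6$ via $010\perp010$.

In type $C_4$, the root $(2\e_4,0)$ joins the two chains into a diagram $A_7$, orthogonal to $(0,\delta_2-\delta_3)$. Thus $X<A_7'$ via $1000$. Reflecting in $2\e_4$ shows that this $C_4$ contains $X(y,y)$. So the class of subgroups $D_4$ indexed by $\mathbb P^1(\mathbb F_2)$ lies in $A_7'$ via $1000$.

In type $D_4$, the group $X$ is diagonal in $D_4D_4$, so lies in $D_8$ via $1000\perp1000$. All weights of $S$ on $L(G)$ lie in the root lattice of $X$, so $\Sigma\downarrow X=(0010\otimes0010)+(0001\otimes0001)$. The plane of $X$ is spanned by $\one+v_1+v_{-1}$ and $\one+v_2+v_{-2}$. Under the torus of $G_2$ it degenerates to the span of $v_1,v_2$. Special planes form a closed set, so this plane is generic.

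Now consider type $B_3$ with $\ell\ne0$. We may assume $\ell(e_3)=\ell(e_4)=1$, so that $ue_3=\one+y$, $ue_4=\one+z$ and $b$ is the identity matrix. Then $X$ is obtained from $X(y,z)$ by folding $\beta_3$ with $\beta_4$; we call it the \emph{folded} subgroup. The five rows with $\ell\ne0$ come from $(y,z)=(0,0)$, $(v_1,v_1)$, $(v_1,0)$, a special pair and a generic pair. The second and third of these pairs differ by a diagram symmetry moving $\beta_1$. So their folded subgroups act on the natural $A_7'$-module as $T(100)$ and $001$, respectively.

For $\ell=0$, consider the three subgroups named in the table. Each has type $B_3$ and lies in a parabolic subgroup with image $C_3<A_5$, so falls under (a). (In $D_7$, the diagonal of $W(100)\oplus W(100)$ maps onto an invariant totally singular $6$-space.) None lies in a smaller Levi subgroup. For $A_6$ and $A_7$ this is because $V$ is indecomposable. For $D_7$, note that $V^X$ is a non-singular line. An invariant decomposition $V=F\oplus F^*\oplus V'$ with $F\neq0$ totally singular would have $\dim F\ge6$ and $V'\ne0$. Then $V'$ would be trivial of dimension $2$, a contradiction.

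So the maximal tori of their centralisers are the connected centres of Levi subgroups $A_6$, $A_7$ and $D_7$. In the rows with $\ell\ne0$ the corresponding Levi subgroup is $E_6$, $E_7$ or $G$. Hence our three subgroups fill the three rows with $\ell=0$, and $A_6$ is recognised by the rank of the centraliser. In the other two rows the coroot of $A_1$ has squared length $2+6$ (special) or $2+2$ (generic), by Lemma~\ref{lem:G2}(3). The centres of the Levi subgroups $A_7$ and $D_7$ are spanned by primitive vectors of squared length $8$ and $4$. This completes the table.

\section{The remaining types: $L'$ of type $A_7$ or $D_7$}\label{sec:max}

Let $G=E_8$. In cases (b) and (c), $P$ is maximal. By Lemma~\ref{lem:max}, the $G$-class of $X$ determines the type of $P$ and the $L$-class of $X_0$. The centralisers found below have dimension at most $1$, so there is no overlap with Section~\ref{sec:graded}.

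\subsection{Case (b)}
The Levi subgroup and the even levels, positive and negative, generate a subgroup $D_8$ with $Q\cap D_8=V_2$. By Lemma~\ref{lem:descent} we may assume $X\le V_2X_0$. As $V_1$ and $V_3$ have no fixed vectors, a non-zero class in $H^1(X_0,V_2)$ remains non-trivial in $Q$, and $Q^X=V_2^{X_0}$. The torus $Z(L)^\circ$ is transitive on the non-zero elements of $H^1(X_0,V_2)\cong K$. So each $L$-class of subgroups $X_0$ gives exactly one $G$-class, with connected centraliser $1$ for $A_3$ and $U_1$ otherwise.

In $A_7$ each $X_0$ forms one class. In $D_7$ each forms one class under $\mathrm O_{14}$. Except for $A_3$, each is centralised by the reflection in a fixed non-singular vector, so also forms one class under $\SO_{14}$. For $A_3$ the centraliser in $\mathrm O_{14}$ is trivial. Its graph automorphism is induced by an element of $\mathrm O_6<\Sp_6$, and $\Sp_6$ lies in $\SO_{14}$ via $010$. So the normaliser of $A_3$ lies in $\SO_{14}$, and there are two $L$-classes, giving two $G$-classes.

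To identify these subgroups, it suffices to exhibit non-$D_8$-cr subgroups with the right images.
\begin{itemize}
\item For $X_0<A_7$, take $V\perp V$. The diagonal is its only non-zero totally singular submodule. This is Liebeck's example \cite[Example 3.45]{BMR}. Of the two $D_8$-classes we need the one for which $\Sigma$, the sum of the odd levels, has weights outside the root lattice of $X$.
\item For $B_3B_3$ take $(T(100),0)\perp(0,T(100))$, and restrict this to the twisted diagonal subgroups.
\item For $A_3$ take $T(101)=\mathfrak{gl}_4$, whose quadratic form is the second coefficient of the characteristic polynomial.
\item For $C_3$ take $T(010)\perp0$, where $T(010)=\Lambda^2(100)$, as in \cite{Ste}.
\end{itemize}
In the last three cases there is exactly one fixed singular line, and its perpendicular space modulo the line is the required module for $X_0$.

\subsection{Case (c)}
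The levels are $V_1=\Lambda^3V$, $V_2=\Lambda^2V^*$ and $V_3=V$, and the commutator map $V_2\times V_1\to V_3$ is contraction. By Lemma~\ref{lem:van}, $H^1(X_0,V_i)=0$. So the inflation--restriction sequence for $N=\ker\pi$ embeds $H^1(X,V_i)$ in
\[\Hom_{X_0}(L(N),V_i)=\Hom_{X_0}(V,V_i).\]
This has dimension $1,0,1$ for $i=1,2,3$. For $i=1$, note that $\Lambda^3V$ has just one line of $\Sp_6$-fixed vectors of weight $1000$. The module $H^0(1000)$ shows that $H^1(X,V_3)\ne0$.

Let $\omega$ span $V_2^{X_0}$. Wedging with the invariant bivector and then contracting with $\omega$ is multiplication by $3=1$ on $V$. So contraction induces an isomorphism $H^1(X,V_1)\to H^1(X,V_3)$ of $1$-dimensional spaces. Conjugating a cocycle $\phi$ by $c\omega$ multiplies it by the $V_3$-valued cocycle $c[\omega,\phi]$.

If $\phi$ is trivial in level one, it can be conjugated into $V_3$. This gives one class, with $Q^X=K\omega$. Since $L$ and the levels $\pm3$ generate $A_8$, it is represented by $B_4<A_8$ via $W(1000)$.

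Suppose $\phi$ is non-trivial in level one. Any two such cocycles can be made to agree modulo $Q(2)$, using $Z(L)^\circ$ and $Q$. They can then be made to agree modulo $Q(3)$, since $H^1(X,V_2)=0$, and finally to agree exactly, using $K\omega$ and $V_3$. So there is at most one further class. An element of $Q^X$ has the form $c\omega\cdot g$ with $g\in V_3$, and $c[\omega,\phi]$ must be a coboundary. Thus $c=0$ and $Q^X=1$.

This class occurs. By \cite[Corollary 2]{Th15}, when $p=2$ one of the two classes of subgroups $B_4<D_8$ via $0001$, there called $B_4(\ddagger)$, is non-$G$-cr and is irreducible in every reductive maximal connected overgroup. It falls under (c), and it is not the reducible subgroup of $A_8$.

\section{$G$ of type $F_4$, $E_6$ or $E_7$}\label{sec:small}

There is nothing to prove for $G_2$, by rank.

\subsection{Types $E_6$ and $E_7$}
Write $G=C_{E_8}(R)'$, where $R$ is a maximal torus of a subsystem subgroup $A_2$ or $A_1$. By (Q1), a subgroup of $G$ is non-$G$-cr if and only if it is non-$E_8$-cr. The normaliser of $R$ induces the inner automorphisms of $E_7$, and all automorphisms of $E_6$. So the classes in $G$, up to a graph automorphism for $E_6$, correspond to the $E_8$-classes of pairs $(X,R)$ with $R\le C_{E_8}(X)$. Moreover $C_G(X)^\circ R$ is the connected centraliser of $R$ in $C_{E_8}(X)$.

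The subgroups of Section~\ref{sec:max} centralise no non-trivial torus. For those of Section~\ref{sec:graded}, we may take $R$ in a fixed maximal torus of $C_{E_8}(X)$. Its centraliser is a Levi subgroup of type $D_6$, $E_6$, $A_6$, $E_7$, $A_7$, $D_7$ or $E_8$. The roots orthogonal to the first four form systems $A_1^2$, $A_2$, $A_1$, $A_1$. There are none in the other cases.

So $E_6$ contains only the subgroup $B_3$ with centraliser $U_1G_2$ in $E_8$, and its connected centraliser in $E_6$ is $U_1$. It lies in $F_4$, so its class is stable under the graph automorphism.

For $E_7$, each $X$ that occurs gives one class with $R$ the torus of the root $\delta_2-\delta_3$ of $G_2$. (In $U_1G_2$ the three choices of $R$ are conjugate.) This torus centralises $J$, and the only roots of $G_2$ that it kills are $\pm\delta_1$. So in the centralisers of Section~\ref{sec:graded} we replace $U_5\bar A_1$ by $U_1$, and $G_2$ by $A_1$.

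In type $A_3$ there is a second class, with $R<J$. Its connected centraliser is $U_5\bar A_1$, rather than $U_1\bar A_1$. For this class the weights of $V_{56}$ are $\pm\e_i$ and $\pm\e_1\pm\e_2\pm\e_3$, which lie outside the root lattice of $X$. This identifies its half-spin module $\Sigma$ in $V_{56}$. We obtain the rows for $E_6$ and $E_7$ in Table~\ref{tab:small}.

\subsection{Type $F_4$}
Here $L'$ is $B_3$ or $C_3$. The group $X_0$ has the same rank, so is $L'$ or a subsystem subgroup $D_3$. If $p$ is odd and $L'=B_3$, the shape modules are tilting for $X_0$, and $X$ is $G$-cr. If $p=2$, the graph morphism of $F_4$ interchanges the two kinds of parabolic subgroup. So we may assume $L'=C_3$.

The non-zero weights of $L(Q)$ are $\pm\e_i$ and $\pm\e_1\pm\e_2\pm\e_3$, and none is a multiple of a root of $X_0$. So if $X$ is non-$G$-cr then $\pi$ is not an isomorphism. Hence $p=2$, and we may take $X$ to be a standard subgroup $B_3$ of $E_8$.

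Conjugating $F_4$ by $H$, we may assume that its root subgroups for $\pm\beta_1,\pm\beta_2$ are given by our chosen $s_1,s_2$. Together with the long root subgroups they generate $F_4$, so $G_2$ centralises $F_4$. Therefore $G_2$ fixes $u$, and $\bar u=0$. As $J<F_4$, there is exactly one class, the folded subgroup of $\tilde D_4$. Its centraliser is $F_4\cap U_1G_2=U_1$, so it is non-$G$-cr. The graph morphism gives one more class, in $D_4$, and the two are distinct by Lemma~\ref{lem:max}.

\subsection{MR subgroups}
It remains to justify the label MR in the tables, which means maximal among proper connected reductive subgroups.

\begin{proposition}
The subgroups $X(av_1,bv_1)<E_7$ with $[a:b]\notin\mathbb P^1(\mathbb F_2)$, and $X(v_1,v_{-2})<E_8$, are MR.
\end{proposition}

\begin{proof}
Let $X<Y<G$ with $Y$ connected reductive. Since $C_G(X)^\circ$ is unipotent, $Y$ is semisimple, lies in no proper Levi subgroup, and has all factors of rank at least $4$. If $Y$ is non-$G$-cr, our classification puts it in $A_7<E_7$, $A_8$ or $D_8$. Otherwise $Y$ is irreducible, and lies in a reductive maximal connected subgroup with all factors of rank at least $4$. For $p=2$ these are $A_7$ in $E_7$, and $D_8$, $A_8$, $A_4A_4$ in $E_8$ \cite{LS04}.

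The subgroups $D_4$ of $A_7<E_7$ form the class indexed by $\mathbb P^1(\mathbb F_2)$. In $E_8$ the full centraliser of $X$ is unipotent, which excludes $A_8$ and $A_4A_4$. Suppose $X<D_8$. The non-trivial composition factors of $V$ have dimension $8$. The non-zero weights of $X$ on $L(G)$ are roots of $F_4$, which forces two isomorphic untwisted factors. Thus $V$ is semisimple, and $X$ lies in a Levi subgroup or is diagonal in $D_4D_4$. In the second case the weights force the diagonal subgroup of Section~\ref{sec:emb}, whose plane is generic.
\end{proof}

\section{Actions of non-$G$-cr subgroups}\label{sec:actions}

Let $M$ be a subsystem subgroup normalised by a maximal torus $T$, and put $\m=L(MT)$. Sorting weights by their cosets modulo the root lattice of $M$ gives the following direct sum decompositions, in every characteristic.
\[\begin{array}{c|c|l|l}
G&M&L(G)&\Vmin\\\hline
F_4&D_4&\m+V+\Sigma+\Sigma'&V+\Sigma+\Sigma'+0^2\\
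E_7&A_6&\m+V+V^*+\Lambda^3V+\Lambda^3V^*&V+V^*+\Lambda^2V+\Lambda^2V^*\\
E_7&A_7&\m+\Lambda^4V&\Lambda^2V+\Lambda^2V^*\\
E_7&D_6&\m+(\Sigma')^2+0^2&V^2+\Sigma\\
E_7&E_6&\m+V_{27}+V_{27}^*&V_{27}+V_{27}^*+0^2\\
E_8&E_7&\m+V_{56}^2+0^2&\\
E_8&A_7&\m+\sum_{k=1}^3(\Lambda^kV+\Lambda^kV^*)&\\
E_8&A_8&\m+\Lambda^3V+\Lambda^3V^*&\\
E_8&D_7&\m+V^2+\Sigma+\Sigma'&\\
E_8&D_8&\m+\Sigma&
\end{array}\]
When $X$ is given inside a classical group $M$, its actions are obtained by substituting the module $V\downarrow X$ from the tables.

The tables also record $\Sigma\downarrow X$ in most cases. These entries come from the rule that half-spin modules restrict to $D_aD_b$ as sums of tensor products of half-spin modules, and to $B_3B_3<D_7$ as $(001,001)$. For $A_3<D_8$, the module $\Sigma$ is an extension of the Steinberg module $111$ by itself, and so splits. For $C_3<B_7<D_8$ it is the restriction of the spin module of $B_7$. For $B_4(\ddagger)$ it is the half-spin module whose weights lie in the root lattice of $B_4$, since this holds for all weights of $L(G)$ in case (c).

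The remaining subgroups are the groups $X(y,z)$ and their folded subgroups, with $(y,z)$ equal to $(0,0)$, $(av_1,bv_1)$ or $(v_1,v_{-2})$. Here we can write down the matrices. The group $X(y,z)$ is generated by
\[x_{\pm\beta_1}(t\one),\qquad x_{\pm\beta_2}(ts_2),\qquad x_{\pm\beta_3}(t(\one+y)),\qquad x_{\pm\beta_4}(t(\one+z)).\]
For the folded subgroup, replace the last two elements by their product. Each displayed element is a product of at most three commuting root elements of $E_8$, one for each basis vector in its argument. As $p=2$, a root element $x_\gamma(t)$ acts on a Chevalley basis by
\[e_{\gamma'}\mapsto e_{\gamma'}+te_{\gamma+\gamma'}\ \ (\gamma'\ne-\gamma),\qquad
e_{-\gamma}\mapsto e_{-\gamma}+th_\gamma+t^2e_\gamma,\qquad
h\mapsto h+t\gamma(h)e_\gamma,\]
where $e_\eta=0$ if $\eta$ is not a root. This gives the action on $L(E_8)$. It also gives the actions on $L(E_7)$, $V_{56}$, $L(E_6)$ and $V_{27}$, which are spanned by root vectors and coroots of $E_8$. Finally, $L(F_4)$ is the fixed subalgebra of the graph automorphism of $L(E_6)$, and $V_{27}\downarrow F_4=V_{26}+0$. This completes the proof of Theorem~\ref{main}.

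\section{Tables of embeddings for Theorem~\ref{main}}\label{sec:tables}

Each row is a single class unless stated otherwise, and $p=2$ except in the row for $C_3$. The rows $X(av_1,bv_1)$ contain one class for each orbit of $\GL_2(\mathbb F_2)$ on the points $[a:b]$ of $\mathbb P^1(K)\setminus\mathbb P^1(\mathbb F_2)$. For $D_6<E_7$, the module $\Sigma'$ of one row is the module $\Sigma$ of the other. The diagonal subgroup of $B_3B_3<D_7$ is listed in \cite{LT} as $D_7$ via $W(100)+W(100)^*$.

\begin{table}[ht]
\caption{Non-$G$-cr subgroups of $F_4$, $E_6$ and $E_7$}\label{tab:small}
\begin{tabular}{lllll}\hline
$G$&$X$&Embedding&$\Sigma\downarrow X$&$C_G(X)^\circ$\\\hline
$F_4$&$B_3$&$D_4$ via $T(100)$&$001$&$U_1$\\
&$B_3$&folded in $\tilde D_4$&&$U_1$\\\hline
$E_6$&$B_3$&folded in $\tilde D_4<F_4$&&$U_1$\\\hline
$E_7$&$A_3$&$D_6$ via $010\perp010$&$(100\otimes100)+(001\otimes001)$&$U_5\bar A_1$\\
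&$A_3$&$D_6$ via $010\perp010$&$(100\otimes001)^2$&$U_1\bar A_1$\\
&$B_3$&folded in $\tilde D_4<E_6$&&$U_1A_1$\\
&$B_3$&$A_6$ via $W(100)$&&$U_2T_1$\\
&$B_3$&$A_7$ via $T(100)$&&$U_2$\\
&$B_3$&$A_7$ via $001$&&$U_1$\\
&$C_4$&$A_7$ via $1000$&&$U_1$\\
&$D_4$&$A_7$ via $1000$&&$U_1$\\
&$D_4$&$X(av_1,bv_1)$, MR&&$U_1$\\\hline
\end{tabular}
\end{table}

\begin{table}[ht]
\caption{Non-$G$-cr subgroups of $E_8$}\label{tab:E8}
\small
\begin{tabular}{llll}\hline
$X$&Embedding&$\Sigma\downarrow X$&$C_G(X)^\circ$\\\hline
$A_3$&$D_6<E_7$ via $010\perp010$&as in Table~\ref{tab:small}&$U_5\bar A_1^2$\\
&$D_8$ via $T(101)$ (two classes)&$111^2$&$1$\\\hline
$B_3$&folded in $\tilde D_4<E_6$&&$U_1G_2$\\
&$A_6<E_7$ via $W(100)$&&$U_6\bar A_1T_1$\\
&$A_7'$ via $T(100)$&&$U_6\bar A_1$\\
&$A_7'$ via $001$&&$U_5\bar A_1$\\
&$A_7$ via $T(100)$&&$U_5A_1$\\
&folded in $X(v_1,v_{-2})$&&$U_6$\\
&diagonal in $B_3B_3<D_7$&$001\otimes001$&$U_3A_1$\\
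&$D_8$ via $T(100)\perp T(100)$&$(001\otimes001)^2$&$U_4$\\
&$D_8$ via $001\perp001$&$(T(100)\otimes001)^2$&$U_1$\\
&$D_8$ via $T(100)\perp T(100)^{[r]}$, each $r\ge1$&$(001\otimes001^{[r]})^2$&$U_1$\\\hline
$B_3^2$&$D_8$ via $(T(100),0)\perp(0,T(100))$&$(001,001)^2$&$U_1$\\\hline
$B_4$&$A_8$ via $W(1000)$&&$U_1$\\
&$D_8$ via $0001$, class $B_4(\ddagger)$&&$1$\\\hline
$C_3$&$D_8$ via $T(010)\perp0$ $(p=3)$&&$U_1$\\\hline
$C_4$&$A_7'$ via $1000$&&$U_5\bar A_1$\\\hline
$D_4$&$A_7'$ via $1000$&&$U_5\bar A_1$\\
&$X(av_1,bv_1)<E_7$&&$U_5\bar A_1$\\
&$X(v_1,v_{-2})$, MR&&$U_5$\\
&$D_8$ via $1000\perp1000$&$(0010\otimes0010)+(0001\otimes0001)$&$U_3$\\
&$D_8$ via $1000\perp1000$&$(0010\otimes0001)^2$&$U_1$\\\hline
\end{tabular}
\end{table}

\clearpage
\end{document}
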